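# Local universality of zeros from Rouché's theorem on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the general local universality theorems of Nguyen and Vu for the complex and real zeros of random functions $\sum\xi_i\phi_i$. We couple the two random functions so that their ratio is close to $1$ at finitely many lattice points. Rouché's theorem then pairs off their zeros. This treats all correlation functions, real and complex, at once, and no integral of $\log|F|$ appears. The proof also allows Lipschitz test functions and gives a better exponent.

## 1. Introduction

### 1.1. The theorem

Let $1\le n\le\infty$, $D\subset\mathbb C$ and $0<\delta<1$. Write $B(z,r)$ for an open disc and $\mathbb C_+$ for the open upper half-plane. Let the functions $\phi_i$ be analytic on $D+B(0,2)$, and put
$$F=\sum_{i=1}^n\xi_i\phi_i,\qquad \tilde F=\sum_{i=1}^n\tilde\xi_i\phi_i,\qquad \sigma(z)=\Big(\sum_{i=1}^n|\phi_i(z)|^2\Big)^{1/2}.$$
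For $n=\infty$ it is understood that $\sigma$ is finite and that both random series almost surely converge locally uniformly. Zeros are counted with multiplicity. As in [NV], the zero function is deemed to have none.

The hypotheses are those of [NV], with $\alpha$ in place of their $\alpha_1$. They involve an integer $m\ge1$, positive constants $N_0,\tau,\alpha,A,c_1,C_1,C$, and $0<\varepsilon<1$. Put $L=\delta^{-c_1}$.

**(C1)** Each of the sequences $(\xi_i)$, $(\tilde\xi_i)$ consists of independent real or complex random variables with variance $1$ and absolute central $(2+\varepsilon)$-th moment at most $\tau$. For $i\ge N_0$, the variables $\xi_i$ and $\tilde\xi_i$ have the same mean and covariance matrix as vectors in $\mathbb R^2$. For $i<N_0$, $|\mathbb E\xi_i-\mathbb E\tilde\xi_i|\le\tau$.

The following conditions are imposed on both $F$ and $\tilde F$.

**(C2.1)** For $z\in D$, the number $N$ of zeros of $F$ in $B(z,1)$ satisfies $\mathbb E\,N^{m+2}\mathbf 1_{N\ge\delta^{-C_1}}\le C$.

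**(C2.2)** For $z\in D$, with probability at least $1-C\delta^A$, $|F|\ge e^{-L}$ somewhere in $B(z,1/100)$.

**(C2.3)** For $z\in D$, with probability at least $1-C\delta^A$, $|F|\le e^{L}$ throughout $B(z,2)$.

**(C2.4)** For $z\in D+B(0,1)$, we have $\sigma(z)>0$ and $|\phi_i(z)|\le C\delta^\alpha\sigma(z)$ for all $i$.

**(C2.5)** For real $x\in D+B(0,1)$,
$$\sum_i\sup_{B(x,1)}|\phi_i''|^2\le CL\,\sigma(x)^2,\qquad \sum_i|\mathbb E\xi_i|\sup_{B(x,1)}|\phi_i''|\le CL\,\sigma(x).$$

There are two cases.

* In the **complex case** we assume (C1) and (C2.1)–(C2.4), and put $\mathcal X=\mathbb C^m$.
* In the **real case** we also assume (C2.5), that all $\xi_i,\tilde\xi_i$ are real, and that the $\phi_i$ are real on the real axis. We put $\mathcal X=\mathbb R^k\times\mathbb C_+^l$, where $k+l=m$.

Implied constants depend only on $m$ and the constants listed above, and never on $n$, $\delta$ or $D$.

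**Theorem 1.** *In either case, suppose that*
$$A\ge mC_1+\frac{\alpha\varepsilon}{60},\qquad c_1\le\frac{\alpha\varepsilon}{320m}.$$
*Let $z_1,\dots,z_m\in D$. Let $G:\mathcal X\to\mathbb C$ vanish outside $\prod_jB(z_j,1/10)$ and satisfy $|G|\le1$ and $|G(u)-G(v)|\le\max_j|u_j-v_j|$. Let $S(f)$ be the sum of $G$ over all $m$-tuples of zeros of $f$ that lie in $\mathcal X$, repetitions allowed. Then*
$$|\mathbb E S(F)-\mathbb E S(\tilde F)|=O\big(\delta^{\alpha\varepsilon/(160m)}\big).$$

This contains both main theorems of Nguyen and Vu [NV, Theorems 2.5 and 2.6, Remark 2.7]:

| | [NV], complex | [NV], real | Theorem 1 |
|---|---|---|---|
| $A-\alpha\varepsilon/60$ at least | $2mC_1$ | $2(m+2)(C_1+2)$ | $mC_1$ |
| $c_1$ at most | $\alpha\varepsilon/(10^5m^2)$ | $\alpha\varepsilon/(10^9m^4)$ | $\alpha\varepsilon/(320m)$ |
| exponent of $\delta$ | $\alpha\varepsilon/(10^5m^2)$ | $\alpha\varepsilon/(10^9m^4)$ | $\alpha\varepsilon/(160m)$ |
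| test functions | $C^{2m+4}$ | $C^{2m+4}$ | Lipschitz |

Their test functions satisfy our hypotheses after division by a constant depending on $m$. Their version of (C2.5) also includes a bound on $\sum|\phi_i'|^2$, which we do not need.

### 1.2. Previous proofs

To our knowledge, the simplest previous proof in this generality is that of [NV], which streamlines the method of Tao and Vu [TV] and of Do, Nguyen and Vu [DNV1]. Later work such as [DNV2] and [DNO] follows the same scheme. Its steps are:

1. Reduce to product test functions by Fourier series.
2. Write each factor as an integral of $\log|F|$ by Green's formula.
3. Prove an $L^2$ bound for $\log|F|$, and use it to truncate the logarithm.
4. Compare smooth functions of the values of $F$ by Lindeberg's method, and pass to their logarithms by further cutoffs.
5. For real zeros, prove a repulsion estimate. This uses the complex theorem to pass to a Gaussian function, which is then linearized with the help of a Gaussian concentration inequality.
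6. Approximate real statistics by complex ones, bound the moments of the errors, and apply the complex theorem again.

A softer route is known when the rescaled functions converge in law, since Hurwitz's theorem then gives convergence of the zeros [LMS, Sh, IKM]. Rates for trigonometric polynomials are obtained from functional convergence in [CP]. That route does not directly apply here, because there need be no limit. The number of zeros may grow like $L$, and $|F|$ may vary by a factor exponential in $L$ across a disc. An approximation of $F$ with error $\delta^c\sup|F|$ may then be far too crude to locate its zeros.

### 1.3. What is new

Although $F$ may vary exponentially, $F'/F$ is only polynomially large in $1/\delta$ outside small discs around the zeros. So the *ratio* $\tilde F/F$ is controlled by its values at polynomially many deterministic points. That is few enough for a crude central limit theorem.

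To state the result, put
$$\gamma=\delta^{\alpha\varepsilon/40},\qquad K_r=\bigcup_{j=1}^mB(z_j,r).$$
The assumptions on $c_1$ and $A$ give
$$1\le L\le\gamma^{-1/(8m)},\qquad \delta^A\le\gamma^{1/2}.\tag{1}$$
A *matching* of $f$ and $g$ is a bijection between their zeros in some set $\Omega$, with $K_{1/10}\subset\Omega\subset K_{1/4}$, that moves each zero by at most $\gamma$.

**Theorem 2.** *Under the hypotheses of Theorem 1, $F$ and $\tilde F$ can be defined on one probability space so that they have a matching outside an event of probability $O(L\gamma^{1/2})$. In the real case, the matching preserves the sign ($+$, $-$ or $0$) of the imaginary part.*

The new contribution is Theorem 2 and its proof through the deterministic Lemma 4. Theorem 1 follows by comparing the two sums term by term.

From the six steps above we retain only Lindeberg's swap, and the device of dividing out zeros and applying Harnack's inequality, which [NV] use in step 3. The Fourier reduction, Green's formula, the integrability and truncation of the logarithm, the auxiliary Gaussian function, and the reduction of real statistics to complex ones all disappear.

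The individual ingredients have classical sources:

* Lemma 3 is a form of Landau's lemma [Ti, §3.9].
* Grouping zeros into clusters of discs goes back to Ostrowski [Os].
* Lemma 5(a) is a coupling of Yurinskii's type [Yu]; see [Po, Chapter 10].
* Lemma 6 adapts to a conjugate pair the Rolle argument of Ibragimov and Maslova [IM]; see also [Fl].
* Nets have been used to locate the zeros of specific ensembles, for example by Michelen and Yakir [MY].

All four lemmas are proved below from textbook facts. We use the following three in the forms stated.

* *Harnack.* If $u\ge0$ is harmonic on $B(z,r)$, then $u(z)/3\le u\le 3u(z)$ on $B(z,r/2)$, and $|\nabla u(z)|\le 2u(z)/r$.
* *Rouché.* If $f,g$ are analytic near the closure of a bounded open set $Q$, and $|f-g|<|f|$ on $\partial Q$, then they have equally many zeros in $Q$. No regularity of $\partial Q$ is needed.
* *Maximal coupling.* Two laws at total variation distance $d$ can be coupled to agree with probability $1-d$.

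We may assume throughout that $\delta$ is smaller than a suitable constant. Otherwise Theorem 2 is vacuous, and (C2.1) shows that both expectations in Theorem 1 are $O(1)$. By (1), we may therefore take $L\gamma$ to be smaller than any given constant.

## 2. Rouché's theorem on a lattice

Call an analytic function $f$ on $K_2$ *tame* if $|f|\le e^L$ on $K_2$ and each disc $B(z_j,1/100)$ contains a point where $|f|\ge e^{-L}$. By (C2.2) and (C2.3), each of $F$ and $\tilde F$ is tame with probability $1-O(\delta^A)$.

**Lemma 3.** *A tame function $f$ has at most $5L$ zeros in each $B(z_j,1/2)$. If $0<r\le1$ and $z\in K_{1/4}$ is at distance at least $r$ from the zeros of $f$ in $K_{1/2}$, then $|f'(z)/f(z)|=O(L/r)$.*

*Proof.* Translate so that $z_j=0$, and choose $|a|<1/100$ with $|f(a)|\ge e^{-L}$. Write
$$f(z)=q(z)\prod_{s=1}^N(z-\zeta_s),$$
where the $\zeta_s$ are the zeros in $B(0,1/2)$. Each linear factor has modulus at least $1$ on $|z|=3/2$, so $|q|\le e^L$ on $B(0,3/2)$ by the maximum principle. Each has modulus at most $2/3$ at $a$, so
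$$(3/2)^Ne^{-L}\le|q(a)|\le e^L.$$
Hence $N\le5L$.

The function $u=L-\log|q|$ is nonnegative and harmonic on $B(0,1/2)$, and $u(a)\le2L$. By Harnack's inequalities, $|q'/q|=|\nabla u|=O(L)$ on $B(0,1/4)$. Now use $f'/f=q'/q+\sum_s(z-\zeta_s)^{-1}$. ∎

Identify $\mathbb C$ with $\mathbb R^2$ and let
$$W=\gamma^3\mathbb Z^2\cap K_{1/4}.$$
This is a deterministic set of $O(\gamma^{-6})$ points.

**Lemma 4.** *If $f$ and $g$ are tame and $|f-g|<|f|/2$ on $W$, then they have a matching.*

*Proof.* Let $Z$ be the set of zeros of $fg$ in $K_{1/2}$, so that $|Z|\le10mL$. Every connected component of $\bigcup_{\zeta\in Z}B(\zeta,\gamma^2)$ has diameter at most $20mL\gamma^2\le\gamma$. Let $Q$ be a component that meets $K_{1/10}$. Then $\overline Q\subset K_{1/5}$.

A point $z\in\partial Q$ is at distance at least $\gamma^2$ from $Z$. Choose $w\in W$ with $|z-w|\le\gamma^3$. The segment $[w,z]$ lies in $K_{1/4}$, at distance at least $\gamma^2/2$ from $Z$. By Lemma 3,
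$$\frac{g(z)}{f(z)}=\frac{g(w)}{f(w)}\exp\int_w^z\Big(\frac{g'}g-\frac{f'}f\Big)=\frac{g(w)}{f(w)}\,e^{O(L\gamma)}.$$
Since $|g(w)/f(w)-1|<1/2$ and $L\gamma$ is small, $|g(z)/f(z)-1|<1$.

By Rouché's theorem, $f$ and $g$ have equally many zeros in $Q$. Pair them arbitrarily. Do this for every such $Q$, and let $\Omega$ be the union of these components and $K_{1/10}$. ∎

## 3. Coupling finitely many values

Recall that $\delta^{\alpha\varepsilon}=\gamma^{40}$.

**Lemma 5.** *(a) Let $w_1,\dots,w_M\in K_1$ and $0<\eta\le1$. There is a coupling of $(\xi_i)$ and $(\tilde\xi_i)$ such that, with probability $1-O\big((M/\eta)^3\gamma^{40}\big)$,*
$$|F(w_s)-\tilde F(w_s)|<\eta\,\sigma(w_s)\qquad\text{for all }s.$$

*(b) For $w\in K_1$ and $\gamma^{10}\le t\le1$, we have $\mathbb P\big(|F(w)|\le t\sigma(w)\big)=O(t)$. The same holds for $\tilde F$.*

*Proof.* (a) Put $v_i=(\phi_i(w_s)/\sigma(w_s))_{s\le M}\in\mathbb C^M$, $X=\sum\xi_iv_i$ and $\tilde X=\sum\tilde\xi_iv_i$. Let $\|\cdot\|$ be the $\ell^1$ norm. By (C2.4) and Cauchy–Schwarz,
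$$\|v_i\|\le CM\delta^\alpha,\qquad\sum_i\|v_i\|^2\le M^2.\tag{2}$$
Let $U\in\mathbb R^{2M}=\mathbb C^M$ have independent real coordinates with a fixed smooth density supported in $[-1/4,1/4]$. For now, take $(\xi_i)$, $(\tilde\xi_i)$ and $U$ to be independent. We first bound the total variation distance between $X+\eta U$ and $\tilde X+\eta U$.

For a Borel set $\Lambda$, let $h(y)=\mathbb P(y+\eta U\in\Lambda)$. Every partial derivative of $h$ of order $b\le3$ is $O(\eta^{-b})$. This bound is uniform in $\Lambda$ and $M$, because the derivatives fall on at most three factors of the product density and the other factors integrate to $1$. Consequently, with $\theta=\|v\|/\eta$, we have $h(y+v)-h(y)=O(\theta)$ and
$$h(y+v)-h(y)-\nabla h(y)\cdot v-\tfrac12\nabla^2h(y)[v,v]=O\big(\min(\theta^2,\theta^3)\big)=O(\theta^{2+\varepsilon}).\tag{3}$$

In $\mathbb Eh(X)$, replace $\xi_i$ by $\tilde\xi_i$ one index at a time. The $i$-th step changes the expectation by
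$$\mathbb Eh(R_i+\tilde\xi_iv_i)-\mathbb Eh(R_i+\xi_iv_i),$$
where $R_i$, the sum of the other terms, is independent of $(\xi_i,\tilde\xi_i)$.

For $i<N_0$ the change is $O(\|v_i\|/\eta)$, since $\mathbb E|\xi_i-\tilde\xi_i|\le\tau+2$. For $i\ge N_0$, apply (3) at $y=R_i+(\mathbb E\xi_i)v_i$. The terms of degree at most two have equal expectations by (C1), so the change is $O((\|v_i\|/\eta)^{2+\varepsilon})$. Summing and using (2),
$$|\mathbb Eh(X)-\mathbb Eh(\tilde X)|=O\big((M/\eta)\delta^\alpha+(M/\eta)^{2+\varepsilon}\delta^{\alpha\varepsilon}\big)=O\big((M/\eta)^3\gamma^{40}\big).$$
If $n=\infty$, the partially replaced sums tend to $\tilde X$ almost surely, and the same bound follows by bounded convergence. Since $\Lambda$ was arbitrary, this bounds the total variation distance.

Take a maximal coupling $(Y,\tilde Y)$ of the two laws. Sample $((\xi_i),U)$ from its conditional law given $X+\eta U=Y$. Likewise sample $((\tilde\xi_i),\tilde U)$ given $\tilde X+\eta\tilde U=\tilde Y$, where $\tilde U$ is a copy of $U$. When $Y=\tilde Y$, we have $X-\tilde X=\eta(\tilde U-U)$, and every complex coordinate of this vector has modulus less than $\eta$.

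(b) Let the $\xi_i^*$ be independent Gaussian variables with the same means and covariance matrices as the $\xi_i$, and put $X^*=\sum\xi_i^*\phi_i(w)/\sigma(w)$. This series converges almost surely, because it differs from the series for $F(w)/\sigma(w)$ by two centred series with summable variances.

The proof of (a) used only (C1), (C2.4) and convergence at the chosen points. It therefore applies to $(\xi_i)$ and $(\xi_i^*)$, with $M=1$ and $\eta=t$, and gives
$$\mathbb P\big(|F(w)|\le t\sigma(w)\big)\le\mathbb P(|X^*|\le2t)+O(t^{-3}\gamma^{40}).$$
One of $\operatorname{Re}X^*$ and $\operatorname{Im}X^*$ is Gaussian with variance at least $1/2$, so the first term on the right is $O(t)$. So is the second, because $\gamma^{40}\le t^4$. ∎

## 4. No zeros just off the real axis

This section is needed only in the real case.

**Lemma 6.** *In the real case, the probability that $F$ has a zero $\zeta\in K_{1/4}$ with $0<|\operatorname{Im}\zeta|\le\gamma$ is $O(L\gamma^{1/2})$. The same holds for $\tilde F$.*

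*Proof.* Fix $j$, and put
$$\Delta=B(z_j,1/3),\qquad I=\gamma\mathbb Z\cap\Delta,\qquad H=\sup_\Delta|F''|.$$
Suppose $\zeta\in B(z_j,1/4)$ is such a zero, and let $x$ be a nearest point of $\gamma\mathbb Z$. Then $B(x,2\gamma)\subset\Delta$, and this disc contains the two distinct zeros $\zeta$ and $\bar\zeta$. The mean of $F'$ over the segment joining them is zero, so $|F'|\le4\gamma H$ on the disc. Integrating from $\zeta$ to $x$ gives
$$|F(x)|\le8\gamma^2H\qquad\text{for some }x\in I.\tag{4}$$

It remains to bound the probability of (4). We may assume $I\ne\emptyset$. Let $\sigma_0=\min_I\sigma>0$. The circle $|z-z_j|=1/2$ lies in $B(x,1)$ for every $x\in I$. For $z$ on this circle, (C2.5) gives
$$\mathbb E|F''(z)|\le\Big(\sum_i|\phi_i''(z)|^2\Big)^{1/2}+\sum_i|\mathbb E\xi_i|\,|\phi_i''(z)|=O(L\sigma_0).$$
By Cauchy's formula, $H$ is at most three times the mean of $|F''|$ over the circle, so $\mathbb EH=O(L\sigma_0)$. By Markov's inequality, $H\le\gamma^{-1/2}\sigma_0$ with probability $1-O(L\gamma^{1/2})$.

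When this holds, (4) forces $|F(x)|\le8\gamma^{3/2}\sigma(x)$ at one of the $O(1/\gamma)$ points of $I$. By Lemma 5(b), that has probability $O(\gamma^{1/2})$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 2.** Apply Lemma 5(a) to the $M=O(\gamma^{-6})$ points of $W$, with $\eta=\gamma^7$. Apply Lemma 5(b) at each of these points, with $t=2\eta$. Outside an event of probability
$$O\big((M/\eta)^3\gamma^{40}+M\eta\big)=O(\gamma),$$
we have $|F-\tilde F|<\eta\sigma<|F|/2$ on $W$. Both functions are tame outside an event of probability $O(\delta^A)$. Off these two events, Lemma 4 gives a matching.

In the real case, also discard the events of Lemma 6 for $F$ and $\tilde F$. Suppose two matched zeros had imaginary parts of different signs. Then both would lie within $\gamma$ of the real axis, and at least one would be non-real. This has been excluded.

By (1), the discarded events have total probability $O(L\gamma^{1/2})$. ∎

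**Proof of Theorem 1.** Use the coupling of Theorem 2, and let $T$ be the event that both functions are tame. On $T$, each of $S(F)$ and $S(\tilde F)$ has at most $(5L)^m$ nonzero terms, by Lemma 3.

When the conclusion of Theorem 2 holds, the matching induces a bijection between the $m$-tuples of zeros of $F$ and of $\tilde F$ in $\Omega^m\cap\mathcal X$. These tuples account for all nonzero terms, and corresponding terms differ by at most $\gamma$. Hence, by (1),
$$\mathbb E\,|S(F)-S(\tilde F)|\mathbf 1_T=O\big(L^m\gamma+L^m\cdot L\gamma^{1/2}\big)=O(\gamma^{1/4})=O(\delta^{\alpha\varepsilon/160}).$$

Off $T$, use $|S(F)|\le N^m$, where $N$ is the largest number of zeros of $F$ in any one of the discs $B(z_j,1)$. Split according to whether $N<\delta^{-C_1}$. Hölder's inequality, (C2.1) and $\mathbb P(T^c)=O(\delta^A)$ give
$$\mathbb E\,|S(F)|\mathbf 1_{T^c}\le\delta^{-mC_1}\mathbb P(T^c)+(mC)^{\frac m{m+2}}\,\mathbb P(T^c)^{\frac2{m+2}}=O\big(\delta^{A-mC_1}+\delta^{2A/(m+2)}\big).$$
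Both exponents are at least $\alpha\varepsilon/(90m)$, and the same bound holds for $\tilde F$. Adding the three estimates gives
$$\mathbb E\,|S(F)-S(\tilde F)|=O\big(\delta^{\alpha\varepsilon/(160m)}\big),$$
which proves the theorem. ∎

## References

[CP] L. Coutin and L. Peralta, *Rates of convergence for the number of zeros of random trigonometric polynomials*, arXiv:2101.12386.

[DNO] Y. Q. Do, N. D. V. Nguyen and S. O'Rourke, *Real roots of non-centered random polynomials*, arXiv:2605.26402.

[DNV1] Y. Do, O. Nguyen and V. Vu, *Roots of random polynomials with coefficients of polynomial growth*, Ann. Probab. 46 (2018), 2407–2494.

[DNV2] Y. Do, O. Nguyen and V. Vu, *Random orthonormal polynomials: local universality and expected number of real roots*, arXiv:2012.10850.

[Fl] H. Flasche, *Expected number of real roots of random trigonometric polynomials*, Stochastic Process. Appl. 127 (2017); arXiv:1601.01841.

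[IKM] A. Iksanov, Z. Kabluchko and A. Marynych, *Local universality for real roots of random trigonometric polynomials*, Electron. J. Probab. 21 (2016).

[IM] I. A. Ibragimov and N. B. Maslova, *On the expected number of real zeros of random polynomials I. Coefficients with zero means*, Theory Probab. Appl. 16 (1971), 228–248.

[LMS] A. Ledoan, M. Merkli and S. Starr, *A universality property of Gaussian analytic functions*, J. Theoret. Probab. 25 (2012), 496–504.

[MY] M. Michelen and O. Yakir, *Limit law for root separation in random polynomials*, arXiv:2505.02723.

[NV] O. Nguyen and V. Vu, *Roots of random functions: a framework for local universality*, Amer. J. Math. 144 (2022), 1–74; arXiv:1711.03615.

[Os] A. Ostrowski, *Recherches sur la méthode de Graeffe et les zéros des polynomes et des séries de Laurent*, Acta Math. 72 (1940).

[Po] D. Pollard, *A User's Guide to Measure Theoretic Probability*, Cambridge University Press, 2002.

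[Sh] T. Shirai, *Limit theorems for random analytic functions and their zeros*, RIMS Kôkyûroku Bessatsu B34 (2012), 335–359.

[Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.

[TV] T. Tao and V. Vu, *Local universality of zeroes of random polynomials*, Int. Math. Res. Not. (2015); arXiv:1307.4357.

[Yu] V. V. Yurinskii, *On the error of the Gaussian approximation for convolutions*, Theory Probab. Appl. 22 (1977), 236–247.
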